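\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\makeatletter
\def\section{\@startsection{section}{1}{\z@}{-3.5ex plus -1ex minus -.2ex}{1.5ex plus .2ex}{\large\bfseries}}
\def\subsection{\@startsection{subsection}{2}{\z@}{-3.25ex plus -1ex minus -.2ex}{-1em}{\normalsize\bfseries}}
\makeatother

\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Af}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ZR}{ZR}
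\DeclareMathOperator{\ord}{ord}

\title{Grauert-Riemenschneider vanishing for strongly $F$-regular varieties in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\section{Introduction}
In characteristic $p$ the canonical sheaf of a resolution of singularities can have higher direct images. Mehta and van der Kallen \cite{MvdK} proved that they vanish when the resolution is Frobenius split by an anticanonical divisor containing the exceptional locus. One would like a hypothesis on the singular variety alone, and the natural candidate is strong $F$-regularity. Baudin, Kawakami and R\"osler \cite{BKR} showed that it suffices in dimension three, and for the first direct image in any dimension. The vanishing is also known over a non-singular variety \cite{CR} and over a normal $F$-pure threefold with $p>5$ \cite{Kaw}, and there is a version for Witt vectors \cite{Bau}.

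We prove the vanishing for strongly $F$-regular varieties in all dimensions and all degrees, once $p$ exceeds a bound that depends only on the dimension and the $F$-signature. The proof follows a deformation of a singularity through successive weighted blow-ups. Each one either lowers the dimension of the fibre or raises its normalized volume. This gives a theorem on arbitrary deformations, from which we deduce the vanishing.

Call a domain $B$ \emph{acyclic} if it is normal and $\varinjlim H^i(Y,\cO_Y)=0$ for $i>0$, where $Y$ runs over the blow-ups of $\Spec B$ in nonzero finitely generated ideals. This expresses the vanishing of the $R^i\pi_*\cO$ without reference to a resolution.

\begin{theor}\label{general}
Let $Z\to S$ be a morphism of schemes of finite type over $\ZZ$ whose fibres in characteristic $0$ are Gorenstein with rational singularities. There is a number $p_0$ with the following property. Let $V\to B$ be a local homomorphism of local rings such that\\
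1. $V$ is a valuation ring whose residue field $\kappa$ has characteristic $p>p_0$.\\
2. $B$ is flat and essentially of finite type over $V$.\\
3. $B\otimes_V\kappa$ is a local ring of $Z\times_S\Spec\kappa$ for some $\kappa$-point of $S$.\\
Then $B$ is acyclic.
\end{theor}

Let $R$ be the local ring of a closed point on a $d$-dimensional variety over an algebraically closed field of characteristic $p$. For a power $q$ of $p$ let $a_q$ be the largest rank of a free summand of the $R$-module $R^{1/q}$. The \emph{$F$-signature} is $s(R)=\lim a_q/q^d$ \cite{Tucker}. It is positive exactly when $R$ is strongly $F$-regular \cite{AL}.

\begin{theor}[Grauert-Riemenschneider with bounded $F$-signature]\label{special}
For every $d\geq1$ and $\varepsilon>0$ there is a number $p_0(d,\varepsilon)$ with the following property. Let $Y$ be a variety of dimension $d$ over an algebraically closed field such that\\
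1. The characteristic is greater than $p_0(d,\varepsilon)$.\\
2. $s(\cO_{Y,y})\geq\varepsilon$ for every closed point $y$.\\
Then the local rings of $Y$ are acyclic. If $\pi:X\to Y$ is a proper birational morphism of varieties, where $X$ is non-singular or also satisfies 2, then $\pi_*\omega_X=\omega_Y$ and
$$R^i\pi_*\omega_X=R^i\pi_*\cO_X=0\quad\text{for } i>0.$$
\end{theor}

\begin{remark}
Theorem \ref{special} does not follow by spreading out a resolution from characteristic $0$, because its singularities do not form a bounded family. For example, $x_1^2+x_2^2+x_3^2=h(y)$ has $F$-signature at least $1/2$ for every polynomial $h$ and odd $p$. Similarly, the bound in \ref{general} is independent of the deformation. By \ref{stable} the ring $V$ may be replaced by a local ring of a non-singular variety, which gives a uniform version of Elkik's theorem \cite{Elkik} in large characteristic.

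Our proof gives no value for $p_0$. It does not decide whether \ref{special} holds for all $p$, nor whether the condition on the exceptional locus can be dropped in \cite{MvdK}.
\end{remark}

\begin{remark}
We rely on the theory of Li's normalized volume \cite{Li}, especially on theorems of Xu and Zhuang \cite{XZ1,XZ2} and of Chen \cite{Chen}. Other borrowed ideas are the use of Zariski-Riemann spaces for vanishing theorems \cite{Mur}, of ultraproducts of local rings \cite{Sch}, of deformations of negative weight \cite{Pin}, and of weighted blow-ups in normalized coordinates \cite{ATW}.
\end{remark}

\section{Proofs}

\subsection{Conventions.}
For a domain $B$ let $\ZR(B)$ be the projective limit of its blow-ups. Its points, and its local rings, are the valuation rings of $\Frac B$ that contain $B$. Put
$$H^i(B)=H^i(\ZR(B),\cO)=\varinjlim H^i(Y,\cO_Y).$$
This commutes with localisation, so acyclicity is a local property. Valuation rings are acyclic. Fields count as valuation rings.

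Two facts are used without comment. A flat algebra of finite type over a valuation ring is finitely presented \cite[I.3.4.7]{RG}. If $S\to B$ is flat, local and essentially of finite presentation, with $S$ normal and geometrically normal closed fibre, then $B$ is a normal domain \cite[11.3.13]{EGA}.

\begin{lemma}\label{basic}
1. Let $B$ be a local domain and $Y$ a cofiltered limit of integral schemes proper and birational over $B$. If the local rings of $Y$ over the closed point are acyclic, then $H^i(B)=H^i(Y,\cO_Y)$.\\
2. Let $B\subset B'$ be an integral extension of normal domains whose generic degree is finite and invertible in $B$. If $B'$ is acyclic, so is $B$.\\
3. Let $S\to B$ be a flat local homomorphism of local domains. Suppose that for every $W\in\ZR(S)$ dominating $S$, the local rings of $B\otimes_SW$ at the primes over $\fm_B$ and $\fm_W$ are acyclic. Then $H^i(B)=H^i(S)\otimes_SB$. In particular, acyclicity of normal local domains ascends and descends along local ind-\'etale maps.\\
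4. If $V$ is a valuation ring and $0\neq t\in V$, then $V[u]$ and $V[u,T]/(uT-t)$ are acyclic. The local rings of a smooth variety are acyclic.
\end{lemma}

\begin{proof}
1. Every point of $Y$ specializes to one over the closed point, so all local rings of $Y$ are acyclic. For $\rho:\ZR(B)\to Y$ the stalk of $R^i\rho_*\cO$ at $y$ is $H^i(\cO_{Y,y})$. Hence $R\rho_*\cO=\cO_Y$.

2. Let $\rho:\ZR(B')\to\ZR(B)$. The stalk of $R^i\rho_*\cO$ at $W$ is $H^i(W')$, where $W'$ is the integral closure of $W$ in $\Frac B'$. The local rings of $W'$ are valuation rings, so $R^i\rho_*\cO=0$ for $i>0$. The trace, divided by the degree, splits $\cO\to\rho_*\cO$.

3. Apply 1 to the limit of the base changes to $B$ of the blow-ups of $S$, and use flat base change. In the ind-\'etale case the local rings in the hypothesis are valuation rings.

4. A blow-up of $V[u]$ has fibres of dimension at most one and is an isomorphism over $\Frac V$. So $H^i(V[u])=0$ for $i\geq2$, and $H^1(V[u])$ is a torsion $V$-module. For $0\neq a\in V$ its $a$-torsion is the cokernel of
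\begin{equation}\label{coker}
(V/a)[u]\longrightarrow H^0(\ZR(V[u]),\cO/a).
\end{equation}
Let $\bar V$ extend $V$ to an algebraic closure of $\Frac V$. Every blow-up of $\mathbb P^1_{\bar V}$ is dominated by a projective semistable curve over $\bar V$ \cite{Temkin}. Its fibres are trees of rational curves, so the pull-back of $\cO(m\cdot\infty)$ has no $H^1$ for $m\geq0$. Therefore $H^1(\bar V[u])=0$.

Extensions of valuation rings are faithfully flat. So a section $\beta$ of $\cO/a$ on $\ZR(V[u])$ is determined by its pull-back, which is a polynomial in $(\bar V/a)[u]$. The germ of $\beta$ at the Gauss valuation shows that $h\beta\in(V/a)[u]$ for some $h\in V[u]$ with a unit coefficient. Such an $h$ is a nonzerodivisor on $Q[u]$ for every $V$-module $Q$. Taking $Q=(\bar V/a)/(V/a)$ we get $\beta\in(V/a)[u]$. Thus \eqref{coker} is onto and $V[u]$ is acyclic.

The normal ring $S=V[u,T]/(uT-t)$ is a chart of the blow-up $Y$ of $V[u]$ in $(u,t)$. Let $\rho:\ZR(V[u])\to Y$. For $i>0$ the quasi-coherent sheaf $R^i\rho_*\cO$ is supported on the closed subset $u=T=0$ of $Y$, which lies in this chart. As $\cO_Y$ has no higher cohomology, $H^i(S)=H^i(V[u])=0$. Finally, 3 and induction show that affine space is acyclic, and hence so is any smooth variety.
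\end{proof}

\subsection{Stable acyclicity.}
Let $O$ be a local ring essentially of finite type over a field $\kappa$. A \emph{deformation} of $O$ is a flat local homomorphism $V\to B$, essentially of finite type, where $V$ is a valuation ring with residue field $\kappa'\supset\kappa$, and $B\otimes_V\kappa'$ is a localisation of $O\otimes_\kappa\kappa'$ at a prime over $\fm_O$. We call $O$ \emph{stably acyclic} if it is geometrically normal and every deformation $B$ is acyclic. The localisations of $O\otimes_\kappa\kappa'$ at primes over $\fm_O$ are then stably acyclic over $\kappa'$. A scheme over $\kappa$ is called stably acyclic if its local rings are. Theorem \ref{general} will follow once we show that the fibres of $Z\to S$ in large characteristic are stably acyclic.

\begin{lemma}\label{stable}
1. Let $S\to B$ be flat, local and essentially of finite presentation. If $S$ is acyclic and the closed fibre is stably acyclic, then $B$ is acyclic.\\
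2. If $O$ is flat and local over a local ring of $\Af^1_\kappa$, with stably acyclic closed fibre, then $O$ is stably acyclic.\\
3. Let $\kappa_1/\kappa$ be finite separable. If a localisation $O_1$ of $O\otimes_\kappa\kappa_1$ at a prime over $\fm_O$ is stably acyclic over $\kappa_1$, then $O$ is stably acyclic.
\end{lemma}

\begin{proof}
Part 1 follows from \ref{basic}.3. For the other two let $V\to B$ be a deformation of $O$. In 2, lift the coordinate of $\Af^1$ to $B$. The resulting map $V[u]\to B$ is flat by the fibre criterion, so 1 and \ref{basic}.4 apply. In 3, let $V^{sh}$ be the strict henselisation of $V$. A localisation of $B\otimes_VV^{sh}$ dominating $B$ is a deformation of $O_1$, so \ref{basic}.3 applies.
\end{proof}

\begin{lemma}\label{flat}
Let $S$ be a normal local domain and $B\supset S$ a domain of finite type over $S$. If the closed fibre is geometrically reduced and has the dimension of the generic fibre, then $B$ is flat and of finite presentation over $S$ at all points of the closed fibre.
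\end{lemma}

\begin{proof}
For noetherian $S$ this is \cite[14.4.4, 15.2.3]{EGA}. In general $S$ is a filtered union of normal noetherian local subrings $S'$ which it dominates. Write $B=S[b_1,\dots,b_m]$ and put $B'=S'[b_1,\dots,b_m]$. For large $S'$ the surjection $B'\otimes_{S'}S\to B$ is an isomorphism on the generic and on the closed fibre. By the noetherian case $B'\otimes_{S'}S$ is flat along the closed fibre. It is therefore torsion free there, and agrees with $B$.
\end{proof}

\subsection{Cones.}\label{cones}
Let $\kappa$ be a field. Give the variables $x_1,\dots,x_N$ positive integer degrees $w_i$, and let $f=(f_1,\dots,f_r)$ be homogeneous polynomials of positive degrees $d_j$. Suppose that $C=\Spec\kappa[x]/(f)$ is integral of dimension $n\geq1$. Write $\fa_{>m}$ for the ideal generated by the monomials of degree greater than $m$.

Let $O$ be a noetherian local $\kappa$-algebra of dimension $n$ with residue field $\kappa$. We say that $O$ \emph{has cone} $C$ if $\fm_O$ has generators $x_1,\dots,x_N$ with $f_j(x)\in\fa_{>d_j}O$ for all $j$. The graded ring of $O$ for the weight filtration is then an $n$-dimensional quotient of $\kappa[C]$, so it equals $\kappa[C]$.

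We call $C$ \emph{admissible} if\\
1. $C$ is geometrically normal and Cohen-Macaulay, and the local cohomology of $\kappa[C]$ at the vertex lies in negative degrees.\\
2. The positive integers up to $\max(w_i,d_j)$ are invertible in $\kappa$.\\
3. The slices $C\cap\{x_i=1\}$ are stably acyclic.

Let $L$ be the space of tuples $g=(g_j)$ of polynomials with $\deg g_j<d_j$. A monomial of degree $d_j-m$ in position $j$ has \emph{defect} $m$. Put
$$E_g=\Spec\kappa[x]/(f+g).$$
The graded ring of $\kappa[E_g]$ for the filtration by degree is a quotient of $\kappa[C]$, with equality exactly when $\dim E_g=n$.

Let $U$ be the unipotent group of transformations
$$F(x)\longmapsto(1+h(x))\,F(x+a(x)),$$
where $a=(a_i)$ and the matrix $h=(h_{jl})$ have polynomial entries with $\deg a_i<w_i$ and $\deg h_{jl}<d_j-d_l$. It acts on $f+L$. The differential of the orbit map of $f$ has as image the space $L_0$ of all $\sum_ia_i\partial_if+hf$. This space is graded by the defect.

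\begin{lemma}\label{blowup}
Let $O$ be essentially of finite type over $\kappa$ and have an admissible cone $C$. Then $O$ is acyclic. Suppose moreover that $L=L_0+L_1$, where $L_1$ is spanned by monomials, and that $E_g$ is stably acyclic whenever $\kappa'\supset\kappa$, $0\neq g\in L_1\otimes\kappa'$ and $\dim E_g=n$. Then $O$ is stably acyclic.
\end{lemma}

\begin{proof}
The ring $O$ is geometrically normal because its graded ring is. Let $V\to B$ be a deformation of $O$. For the first assertion we take $V=\kappa$ and $B=O$. By \ref{basic}.3 we may take $V$ strictly henselian and replace $B$ by \'etale neighbourhoods. We write $\kappa$ again for the residue field of $V$.

\emph{Step 1: coordinates.} We find $x_1,\dots,x_N\in B$, lifting the given generators, with
\begin{equation}\label{relation}
f'_j(x)+g_j(x)\in\fa_{>d_j}B.
\end{equation}
Here $f'_j\in V[x]$ is a homogeneous lift of $f_j$, and $g$ is a combination of the monomials of $L_1$ with coefficients in $\fm_V$. If $V$ is a field this holds with $g=0$, and $L_1$ is not needed.

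In general choose any lifts $x_i$. They present the henselisation of $B$ as a quotient of the henselisation $A$ of $V[x]$ at $(\fm_V,x)$. The kernel contains elements $F_j$ with $F_j\equiv f_j$ modulo $\fm_VA+\fa_{>d_j}A$. Let $\Phi(a,h)$ be the part of positive defect of $(1+h)F(x+a)$, taken modulo the monomials of $L_1$. Its coefficients are functions on the henselisation of the smooth $V$-scheme $U_V$ at the identity of the closed fibre, and they vanish at that point. The differential of $\Phi$ at that point sends $(a,h)$ of defect $m$ to $\sum a_i\partial_if+hf$ plus terms of smaller defect. Hence it maps onto $L/L_1$. By Hensel's lemma $\Phi$ has a zero $(a,h)$ with coefficients in $\fm_V$. The corresponding change of coordinates and equations gives \eqref{relation}, after passing to an \'etale neighbourhood.

\emph{Step 2: the scale.} Suppose $g\neq0$, and let $v$ be the valuation of $V$. Among the coefficients $c$ of $g$ choose one that minimizes $v(c)/m$, where $m$ is the defect of its monomial. Adjoin $t=c^{1/m}$ to $\Frac V$, replace $V$ by its integral closure $V'$, and replace $B$ by $B\otimes_VV'$. The degree of the extension is at most $m$, so it is invertible. Thus the residue field is unchanged, and by \ref{basic}.2 it suffices to treat the new deformation. Now a coefficient of defect $m$ is divisible by $t^m$. Dividing by these powers and reducing modulo $\fm_V$ gives a nonzero $\bar g\in L_1$.

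The remaining steps are written for $g\neq0$. If $g=0$, omit the variable $T$ and the equation $uT=t$, and read $V$ for $V/t$.

\emph{Step 3: the Rees algebra.} Write $B$ as the local ring at a point $z$ of a domain $B_0$ of finite type over $V$. We may assume that the $x_i$ lie in $B_0$, that \eqref{relation} holds in $B_0$, and that $V\to B_0/(x)$ is onto. Put $X_i=x_iu^{-w_i}$, $T=tu^{-1}$ and
$$\cB=B_0[u,X_1,\dots,X_N,T]\subset B_0[u,u^{-1}].$$
This domain is graded with $\deg u=-1$, and $\cB_0=B_0$. It contains $S=V[u,T]/(uT-t)$, and its generic fibre over $S$ has dimension $n$.

The ring $G=\cB/u\cB$ is generated over $V/t$ by $X$ and $T$. Dividing \eqref{relation} by $u^{d_j}$ shows that the homogenisations of the $f_j+\bar g_j$ with respect to $T$ vanish in $G\otimes\kappa$. So the fibre of $\cB$ over the point $o=(\fm_V,u,T)$ of $\Spec S$ is a closed subscheme of $C$. It contains the vertex, and its dimension is at least $n$ by semicontinuity. Hence it equals $C$. By \ref{flat}, $\cB$ is flat over $S$ along this fibre. In particular $G$ is flat over $(V/t)[T]$ at the vertex, and then everywhere, because it is positively graded.

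It follows that $T$ is a nonzerodivisor on $G\otimes\kappa$, with quotient $\kappa[C]$. Thus $(G\otimes\kappa)/(T-1)$ is a quotient of $\kappa[E_{\bar g}]$ whose graded ring is $\kappa[C]$. It therefore equals $\kappa[E_{\bar g}]$, and $\dim E_{\bar g}=n$.

\emph{Step 4: cohomology of the blow-up.} The scheme $Y=\Proj\bigoplus_{m\geq0}\cB_m$ is a blow-up of $B_0$. It is covered by the charts on which $T$ or one of the $X_i$ is invertible. To prove $H^i(Y,\cO_Y)=0$ for $i>0$, it suffices to show that $H^*_{(X,T)}(\cB)$ vanishes in degree $0$.

The ring $G\otimes\kappa$ is Cohen-Macaulay, with local cohomology in negative degrees. It is free over the polynomial ring on a homogeneous system of parameters. Lift the parameters and a homogeneous basis to $G$. The graded pieces of $G$ are finite free over $V/t$, so $G$ is free on the lifted basis over the lifted polynomial ring. Hence $H^*_{(X,T)}(G)$ also lies in negative degrees, and
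$$u:H^*_{(X,T)}(\cB)_{m+1}\longrightarrow H^*_{(X,T)}(\cB)_m$$
is bijective for $m\geq0$. These groups vanish for large $m$. Indeed $\cB$ comes by base change from a flat graded algebra of finite type over a noetherian subring of $V$, generated by $u$, $X$, $T$ and elements of degree $0$. For that algebra the \v Cech complex is exact in large degrees. Being a bounded complex of flat modules, it stays exact after base change.

\emph{Step 5: local rings of the blow-up.} By \ref{basic}.1 it remains to show that $\cO_{Y,y}$ is acyclic for every $y$ over $z$. The chart on which $T$ is invertible is $\Spec\cB/(T-1)$. It is flat over $V$, with closed fibre $E_{\bar g}$. So the hypothesis settles the points in this chart.

At any other $y$ some $X_i$ is invertible. That chart is the quotient of $Y_i=\Spec\cB/(X_i-1)$ by $\mu_{w_i}$. At a point of $Y_i$ above $y$ we have $T=0$ and $u^{w_i}=x_i=0$, so the point lies over $o$. As $X_i-1$ is a nonzerodivisor on $C$, the scheme $Y_i$ is flat over $S$ there, and its fibre is the slice $C\cap\{x_i=1\}$. By \ref{basic}.4 and \ref{stable}.1 it is acyclic at these points. Its semilocal ring above $y$ is thus a finite product of acyclic domains, and $\cO_{Y,y}$ is the ring of invariants of one factor under a subgroup of $\mu_{w_i}$. Now apply \ref{basic}.2.
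\end{proof}

\begin{lemma}\label{gor}
Let $k$ be algebraically closed of characteristic $0$. Let $O$ be a normal Gorenstein local $k$-algebra, complete or essentially of finite type, which has a cone $C$ with rational singularities. Then $C$ is Gorenstein and satisfies condition 1 of \ref{cones}. Its slices are Gorenstein with rational singularities.
\end{lemma}

\begin{proof}
Condition 1 is the usual property of graded rational singularities. The extended Rees algebra $\cR\subset O[u,u^{-1}]$ of the weight filtration has $\cR/u\cR=k[C]$. So $\cR$ is normal and Cohen-Macaulay, and $u$ is a prime element. The canonical class of $\cR$ becomes trivial when $u$ is inverted, hence is trivial. So $C$ is Gorenstein. Finally the action map $\Gm\times(C\cap\{x_i=1\})\to C$ is \'etale.
\end{proof}

The next lemma will reduce \ref{special} to Gorenstein rings of bounded multiplicity. A bound similar to its first part, for the degree of a Fano variety, appears in \cite{Fano}.

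\begin{lemma}\label{signature}
Let $(R,\fm)$ be the local ring of a closed point on a $d$-dimensional variety over an algebraically closed field $k$ of characteristic $p$, with $s=s(R)>0$.\\
1. The multiplicity $e(R)$ is at most $d!\,s^{1-d}$.\\
2. For a Weil divisor $D$ the algebra $\bigoplus_{m\geq0}R(mD)$ is finitely generated.
\end{lemma}

\begin{proof}
We begin with a determinant estimate. Let $\cR$ be a $k$-domain whose fraction field is finitely generated of transcendence degree $r$, and let $\nu$ be a divisorial valuation whose ring $W$ contains $\cR$. Suppose that $\phi:\cR^{1/q}\to\cR^b$ is linear and onto, and that $\phi(g^{1/q}\cR^{1/q})\subset\fb\cR^b$ for an ideal $\fb$ and a nonzero $g\in\cR$. Then
\begin{equation}\label{det}
q^{r-1}\nu(g)\geq b\,\nu(\fb).
\end{equation}
Indeed $M=W\cR^{1/q}\subset W^{1/q}$ is free of rank $q^r$ over $W$. Multiplication by $g^{1/q}$ on $M$ has determinant $g^{q^{r-1}}$, and its cokernel maps onto $(W/\fb W)^b$.

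Let $I_q$ be the ideal of those $g\in R$ for which every linear map $R^{1/q}\to R$ sends $g^{1/q}$ into $\fm$. It contains $\fm^{[q]}$ and has colength $a_q$.

1. By \eqref{det}, $I_q$ lies in the integral closure of $\fm^l$, where $l=\lfloor a_q/q^{d-1}\rfloor$. Comparing colengths and letting $q$ grow gives $s\geq e(R)s^d/d!$.

2. We may assume $0\leq D\leq\operatorname{div}(h)$ with $0\neq h\in\fm$. Put $R_m=R(mD)$ and $\cR=\bigoplus_{m\geq0} R_mT^m$. Since $R\subset R_j\subset h^{-j}R$, the module $R_j^{1/q}$ has a free summand of rank
$$\ell(R/(I_q:h^j))=a_q-\ell(R/(I_q,h^j))\geq a_q-j\,\ell(R/(\fm^{[q]},h)).$$
The last length is $O(q^{d-1})$. So for large $q$ these ranks, for $0\leq j<q$, add up to a number $b\geq cq^{d+1}$, with $c>0$ independent of $q$. A linear map $R_j^{1/q}\to R$ sends $R_{j+qm}^{1/q}$ into $R_m$, as one checks in codimension one. We obtain a linear surjection $\phi:\cR^{1/q}\to\cR^b$ which lowers degrees by less than $1$. Thus \eqref{det} applies to every nonzero $g\in R_qT^q$, with $\fb=\cR_+$ and $r=d+1$.

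Let $\mu$ be a divisorial valuation that is nonnegative on $R$. Put $\mu_m=\min\mu(R_m)$. This sequence is subadditive, and we put $\sigma=\lim\mu_m/m=\inf\mu_m/m$. For $\delta>0$ with $\delta-\sigma$ rational, let $\nu$ be the Gauss extension of $\mu$ with $\nu(T)=\delta-\sigma$. Then \eqref{det} gives
$$\mu_q/q-\sigma+\delta\ \geq\ c\,\min_{m\geq1}\,(\mu_m-m\sigma+m\delta).$$
Letting $q$ grow we find an $m\leq1/c$ with $\mu_m-m\sigma\leq\delta/c$. Letting $\delta$ tend to $0$ we find an $m\leq1/c$ with $\mu_m=m\sigma$. So $l=\lfloor1/c\rfloor!$ satisfies $\mu_{ml}=m\mu_l$ for all $m$ and all $\mu$. Hence $R_{ml}$ is the integral closure of $R_l^m$, and $\cR$ is the normalisation of $R[R_lT^l]$ in $(\Frac R)(T)$. It is therefore finitely generated.
\end{proof}

\subsection{Proof of \ref{special}.}
Here we take \ref{general} for granted. Suppose the local rings of $Y$ and $X$ are acyclic. Then $R\pi_*\cO_X=\cO_Y$ by \ref{basic}.1. Both varieties are Cohen-Macaulay, so duality gives $R\pi_*\omega_X=\omega_Y$. In view of \ref{basic}.4, we need only show that the local ring $R$ of a closed point, with $\dim R=d$ and $s(R)\geq\varepsilon$, is acyclic when $p$ is large in terms of $d$ and $\varepsilon$.

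\emph{Step 1: reduction to Gorenstein rings.} By \ref{signature}.2 and \cite[6.2]{KM} there is a projective birational morphism $Y'\to\Spec R$ without exceptional divisors, with $Y'$ normal and $K_{Y'}$ a $\QQ$-Cartier divisor. Maps between reflexive sheaves extend from $\Spec R$ to $Y'$. So the closed points of $Y'$ have $F$-signature at least $\varepsilon$. Also, for an effective Cartier divisor $H$ on $Y'$, strong $F$-regularity of $R$ splits $\cO_{Y'}\to\cO_{Y'}(H)^{1/q}$ for large $q$. Taking $H$ sufficiently ample gives $H^i(Y',\cO)=0$ for $i>0$. By \ref{basic}.1 we may thus assume that $R$ is $\QQ$-Gorenstein.

The index $r$ of $R$ is at most $1/\varepsilon$ \cite{Car}. For $p>1/\varepsilon$ the canonical cover is local, Gorenstein and strongly $F$-regular, with $F$-signature $r\,s(R)$ \cite{CST,Car}. By \ref{basic}.2 we may assume that $R$ is Gorenstein. Its multiplicity $e$ is bounded by \ref{signature}.1, and we take $p>e$.

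\emph{Step 2: an inequality.} Let $k$ be the ground field and let $z_1,\dots,z_d$ generate a minimal reduction of $\fm$. The henselisation $R^h$ is free of rank $e$ over the henselisation $P$ of $k[z]$ at the origin. Choose a generator $\tau$ of $\operatorname{Hom}_P(R^h,P)$ and write the trace as $\delta\tau$. Let $T^e+c_1T^{e-1}+\dots+c_e$ be the characteristic polynomial of $\delta$ over $P$, and put $c_0=1$.

Write $A$ for log discrepancy. Let $v$ be a divisorial valuation of $P$ centred at the origin and $v'$ an extension to $R^h$. Since $p>e$ the extension is tame, so
\begin{equation}\label{hurwitz}
A_R(v')=A_P(v)-v'(\delta).
\end{equation}
An $F$-pure pair is log canonical \cite{HW}. In particular $A_R\geq0$, and taking for $v$ the order at the origin gives $\ord c_e\leq de$. Consequently
$$\ell\bigl(R^h/(\fm^{[q]},c_e^j)\bigr)\leq j\,de^2q^{d-1}.$$
If $c_e^j\in I_qR^h$, the left side is at least $a_q$. So the $F$-pure threshold of $c_e$ is at least $\eta=\varepsilon/(de^2)$, and $A_R(v')\geq\eta\,v(c_e)$. By \eqref{hurwitz} and the Newton polygon, this inequality for all $v'$ over $v$ is equivalent to
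\begin{equation}\label{newton}
v(c_e)-v(c_{e-j})\leq j\bigl(A_P(v)-\eta\,v(c_e)\bigr)\qquad(1\leq j\leq e).
\end{equation}

\emph{Step 3: the limit ring.} Suppose there is a sequence of such Gorenstein rings $R_\lambda$, none of them acyclic, over fields $k_\lambda$ whose characteristics tend to infinity. We may assume that $e$ is constant. Fix a non-principal ultrafilter, to which ``almost all'' will refer. The ultraproduct $k$ of the $k_\lambda$ is algebraically closed of characteristic $0$. Choose bases of the $R^h_\lambda$, and take the ultraproducts of the structure constants and of the $\tau_\lambda$, coefficient by coefficient in $z$. This defines a local algebra $R_\infty$, free of rank $e$ over $k[[z]]$, such that $R_\infty/(z)^M$ is the ultraproduct of the $R_\lambda/(z)^M$ for every $M$. It is Gorenstein, and its $\delta$ and $c_j$ are the limits of those of the $R_\lambda$. As $\ord c_e\leq de$, it is generically \'etale over $k[[z]]$, hence reduced.

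We claim that $R_\infty$ is klt. A divisorial valuation $v$ of $k[[z]]$ centred at the origin comes from a divisor over $\Af^d_k$. Spreading out that divisor gives valuations $v_\lambda$, for almost all $\lambda$, with the same log discrepancy. The condition $v(c_j)\geq m$ involves finitely many coefficients of $c_j$, and it holds exactly when the corresponding condition holds for almost all $\lambda$. So \eqref{newton} holds for $v$.

It then holds for every divisor $F$ over $k[[z]]$. To see this, realize $F$ as a component of the normal crossing divisor on a log resolution of $(z)$ and of the nonzero $c_j$. It meets a component $F'$ of the closed fibre. If $F\neq F'$, apply \eqref{newton} to the monomial valuation with weights $(m,1)$ along $(F,F')$, divide by $m$, and let $m$ grow.

Consider the normalisation of $\Spec R_\infty$ with its conductor divisor. The log discrepancy of this pair at a divisorial valuation $v'$ is given by the right side of \eqref{hurwitz}. It is positive by \eqref{newton} if $v(c_e)>0$. If $v(c_e)=0$, it is positive because $v'(\delta)=0$. So the pair is klt. The conductor divisor has integer coefficients, so it is zero. Being Cohen-Macaulay, $R_\infty$ is then normal, and the claim follows.

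\emph{Step 4: a common cone.} A klt singularity has a divisorial valuation, centred at the closed point, whose graded ring is finitely generated and klt. This is the degeneration given by a Koll\'ar component, see \cite[Lemma 1]{Xu} and \cite{LX}. The construction uses log resolutions, Bertini's theorem, relative Kawamata-Viehweg vanishing, and the extraction of a divisor by the minimal model program. These hold for excellent $\QQ$-schemes with dualizing complexes \cite{Mur,LM}, so it applies to $R_\infty$. Thus $R_\infty$ has a cone $C$ with rational singularities, with generators $x$ and equations $f$, say.

Spread $C$ out over a finitely generated subring $\Lambda$ of $k$. By \ref{gor}, and by \ref{general} applied to the slices, all fibres are admissible after an element of $\Lambda$ is inverted. For almost all $\lambda$ the inclusion $\Lambda\subset k$ lifts to a map $\Lambda\to k_\lambda$, which gives an admissible cone $C_\lambda$ of dimension $d$ with equations $f_\lambda$.

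Fix $M\geq2$ greater than all $d_j$. Represent $x$ modulo $(z)^M$ by tuples $x_\lambda$ in $R_\lambda$. For almost all $\lambda$ they generate the maximal ideal, and
$$f_{\lambda,j}(x_\lambda)\in\fa_{>d_j}R_\lambda+(z)^M=\fa_{>d_j}R_\lambda.$$
So $R_\lambda$ has cone $C_\lambda$. It is acyclic by \ref{blowup}, a contradiction.\qed

\subsection{Local volumes.}\label{volumes}
Let $z$ be a closed klt point of an $n$-dimensional variety $Z$ over an algebraically closed field of characteristic $0$. Its local volume $\hvol(z,Z)$ is the infimum of $A(v)^n\operatorname{vol}(v)$ over the real valuations $v$ centred at $z$. It is positive \cite{Li} and is unchanged by passing to a larger algebraically closed field. We use the following theorems.

1. The infimum is attained by a unique valuation $v$ with $A(v)=1$. Its graded ring is finitely generated and defines a klt cone $C$. At the vertex of $C$ the minimizing valuation is the one given by the grading, and the local volume equals $\hvol(z,Z)$ (see \cite{XZ1} and the earlier work cited there).

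2. In dimension $n$ only finitely many local volumes exceed a given positive number. Indeed they are at most $n^n$ \cite{LiuXu}, and they accumulate only at $0$ \cite[Theorem 1.2]{XZ2}.

3. Consider a flat family of Gorenstein klt singularities over a smooth curve, with a section. The local volume along the section is lower semicontinuous \cite{BL}. If it is constant, then for each $\gamma>0$ the ideals $\{v\geq\gamma\}$ of the minimizing valuations of the fibres define a flat family of finite subschemes \cite{Chen}.

Recall also that a Gorenstein singularity is klt if and only if it is rational.

\begin{lemma}\label{increase}
Let $z\in Z$ be as in \ref{volumes}, Gorenstein and of dimension $n\geq1$, over the field $k$. Then $\cO_{Z,z}$ has a cone $C$ with rational singularities and with the following property. Write $L=L_0\oplus L_1$ with $L_1$ spanned by monomials. Let $k'\supset k$ be algebraically closed, and let $0\neq g\in L_1\otimes k'$ with $\dim E_g=n$. Then $E_g$ is Gorenstein with rational singularities, and
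$$\hvol(y,E_g)>\hvol(z,Z)\quad\text{for every closed point } y\in E_g.$$
\end{lemma}

\begin{proof}
Take $v$ and $C$ from \ref{volumes}.1. Choose $x_i\in\fm_z$ whose initial forms generate $k[C]$, and put $\xi_i=v(x_i)$. Choose equations $f_j$ of $C$ that are homogeneous for the real weights $\xi$, of degrees $\gamma_j$. Let $\Gamma\subset\mathbb R$ be the group generated by the $\xi_i$. Choose a homomorphism $\Gamma\to\QQ$ close to the inclusion and clear denominators. This gives positive integer weights $w_i$ for which the $f_j$ are homogeneous, of degrees $d_j$. If the approximation is close enough, then for all monomials $x^\alpha$ and all $j$
\begin{equation}\label{weights}
\xi\cdot\alpha>\gamma_j\ \Rightarrow\ w\cdot\alpha>d_j,\qquad
\xi\cdot\alpha=\gamma_j\ \Rightarrow\ w\cdot\alpha=d_j.
\end{equation}
The ideal $\{v>\gamma_j\}$ is generated by monomials and contains $f_j(x)$. So $\cO_{Z,z}$ has cone $C$ for the weights $w$. By \ref{gor}, $C$ is Gorenstein.

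We may take $k'=k$. Since $\dim E_g=n$, homogenising the $f_j+g_j$ with a variable $T$ gives a flat $\Gm$-equivariant family over the $T$-line, with fibres $C$ at $0$ and $E_g$ at $1$. The locus where the fibres are Gorenstein with rational singularities is open \cite{Elkik}. It is $\Gm$-stable and contains the vertex, so it is the whole family. The closure of the orbit of $y$ is a section through the vertex. Hence $\hvol(y,E_g)\geq\hvol(z,Z)$ by \ref{volumes}.3. We suppose that equality holds and show that $g=0$.

Let $\fb_\gamma\subset k[E_g]$ be the valuation ideals of the minimizing valuation at $y$. By uniqueness, their translates are the corresponding ideals in the fibres over $T\neq0$. Their flat limit at $T=0$ is the ideal of leading forms of $\fb_\gamma$, taken for the filtration by $w$-degree. By \ref{volumes}.3, this ideal of $k[C]$ is spanned by the monomials with $\xi\cdot\alpha\geq\gamma$.

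In particular $\fb_{\xi_i}$ contains an element $x_i+a_i(x)$ with $\deg a_i<w_i$. The element $f_j(x+a)$ of $k[E_g]$ lies in $\fb_{\gamma_j}$. Its degree is less than $d_j$, because $f_j(x)=-g_j(x)$. But by \eqref{weights} a nonzero element of $\fb_{\gamma_j}$ has degree at least $d_j$. So $f_j(x+a)$ vanishes on $E_g$.

The polynomial $f_j(x+a)-f_j-g_j$ thus lies in the ideal $(f+g)$ and has degree less than $d_j$. The leading forms of this ideal are generated by the $f_l$. Therefore $f(x+a)=(1+h)(f+g)$ with $\deg h_{jl}<d_j-d_l$. In other words, $f+g$ lies in the $U$-orbit of $f$.

In characteristic $0$ this orbit has tangent space $L_0$ at $f$. So $f$ is an isolated point of its intersection with $f+L_1$. The intersection is stable under the action of $\Gm$ by the defect, which contracts $f+L$ to $f$. Hence it consists of $f$ alone, and $g=0$.
\end{proof}

\subsection{Proof of \ref{general}.}
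Let $Z\to S$ be any morphism of schemes of finite type over $\ZZ$. Call a point $\zeta\in Z$ of characteristic $0$ \emph{good} if the fibres are stably acyclic at all points of a dense open subset of the closure of $\zeta$.

Good points spread out as follows. Suppose that $S$ is a scheme over a finitely generated domain $\Lambda\supset\ZZ$, that $\Omega\subset Z$ is constructible, and that all points of $\Omega$ over the generic point of $\Spec\Lambda$ are good. These points form a compact set in the constructible topology. So they lie in one constructible set at whose points the fibres are stably acyclic. By Chevalley's theorem, this set contains $\Omega$ after a nonzero element of $\Lambda$ is inverted.

Taking $\Lambda=\ZZ$, we see that it suffices to prove the following for all $Z\to S$ at once: \emph{if the fibre through $\zeta$ is Gorenstein with rational singularities at $\zeta$, then $\zeta$ is good.} We may assume that $S$ is integral and that $\zeta$ lies over its generic point $s$. We use induction on the dimension $n$ of the fibre near $\zeta$. If $n=0$, the morphism is \'etale near $\zeta$, and all the deformations in question are valuation rings. Let $n\geq1$.

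Suppose first that $\zeta$ is not closed in its fibre. Choose a function near $\zeta$ whose value at $\zeta$ is transcendental over $\kappa(s)$. It defines a map to $\Af^1_S$ that sends $\zeta$ to the generic point, so it is flat near $\zeta$. The fibre of this map has dimension $n-1$ and has the same local ring at $\zeta$ as the old fibre. By induction and \ref{stable}.2, $\zeta$ is good.

Suppose now that $\zeta$ is closed in its fibre. Let $k$ be an algebraic closure of $\kappa(s)$ and $z\in Z_k$ a point over $\zeta$. By \ref{volumes}.2 we may use descending induction on $\hvol(z,Z_k)$. Take the cone $C$ and the decomposition $L=L_0\oplus L_1$ from \ref{increase}. All these data are defined over a finite extension of $\kappa(s)$. By \ref{stable}.3 we may replace $S$ by an \'etale $S$-scheme. So we assume that $S=\Spec\Lambda$, that the closure of $\zeta$ is a section, and that the data are defined over $\Lambda$. After shrinking $S$, the following hold at each of its points: the local ring of the fibre of $Z$ at the section has the fibre of $C$ as its cone, conditions 1 and 2 of \ref{cones} are satisfied, and $L=L_0\oplus L_1$.

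Over $s$ the slices of $C$ have dimension $n-1$ and are Gorenstein with rational singularities, by \ref{gor}. Their points are good by induction on $n$. So after shrinking $S$ again, all fibres of $C$ are admissible.

Next view $L_1$ as an affine space over $\Lambda$, and let $E\to L_1$ be the family of the schemes $E_g$. Let $\Omega\subset E$ be the inverse image of the constructible set where $g\neq0$ and $\dim E_g=n$. Consider a point of $\Omega$ over $s$. By \ref{increase} its fibre is Gorenstein with rational singularities. If the point is not closed in that fibre, it is good by the case already treated. If it is closed, its local volume exceeds $\hvol(z,Z_k)$, so it is good by the descending induction. After a last shrinking of $S$, the fibres of $E\to L_1$ are therefore stably acyclic at all points of $\Omega$.

All hypotheses of \ref{blowup} now hold at every point of the section. Hence $\zeta$ is good.\qed

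\end{document}
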